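\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\pp{{\mathcal P}}
\def\qq{{\mathcal Q}}
\def\dd{{\mathcal D}}
\def\an{{\mathcal A}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Operators without invariant subsets on spaces of test
functions, distributions and real analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the invariant subspace problem for the spaces of test
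functions, of distributions and of real analytic functions on a
domain in $\R^N$. Each of them carries a continuous linear operator
for which every non-zero vector has dense orbit. We also show that a
countable direct sum of separable Fr\'echet spaces with continuous
norms, or an inductive limit of separable Banach spaces with no dense
step, carries such an operator whenever it carries a hypercyclic one.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and we write
$\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Locally convex spaces are
Hausdorff, and operators are linear and continuous. Direct sums and
inductive limits are taken in the category of locally convex spaces.
The direct sum and the product of countably many copies of $\K$ are
denoted by $\phi$ and $\omega$. For a non-empty open set
$\Omega\subseteq\R^N$, the space $\dd(\Omega)$ of test functions has
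its usual inductive topology and the space $\dd'(\Omega)$ of
distributions is its strong dual. The space $\an(\Omega)$ of real
analytic functions is the projective limit of the spaces of germs of
holomorphic functions on the compact subsets of $\Omega$, see
\cite{dom}.

\begin{definition}
An {\it $\ell_1$-sequence} in a locally convex space $X$ is a null
sequence $\{x_n\}$ such that $\sum a_nx_n$ converges in $X$ whenever
$\sum|a_n|<\infty$.
\end{definition}

We use the following standard facts, see \cite{shk}. Each separable
Fr\'echet space contains an $\ell_1$-sequence with dense span. The
closed balanced convex hull $D$ of an $\ell_1$-sequence is compact,
and the Minkowski functional of $D$ makes the span of $D$ a Banach
space, continuously embedded in $X$.

An operator $T$ on $X$ is {\it hypercyclic} if some orbit
$\{T^nx:n\in\Z_+\}$ is dense, and {\it cyclic} if some orbit has dense
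span. It is {\it hypertransitive} if the orbit of every $x\neq0$ is
dense. In that case $T$ has no non-trivial closed invariant subsets,
and in particular no non-trivial closed invariant subspaces. The
{\it invariant subspace problem} for $X$ asks whether each operator on
$X$ has a non-trivial closed invariant subspace.

The first Banach spaces with a negative answer are due to Enflo
\cite{enf} and Read \cite{read1}, and Read \cite{read2} found a
hypertransitive operator on $\ell_1$. A counterexample on $\ell_2$
has recently been announced in \cite{hil}; we make no use of it.
Atzmon \cite{atz} gave a counterexample on a nuclear Fr\'echet space.
Goli\'nski \cite{gol1,gol2} then treated classical spaces, among them
the space $H(\C)$ of entire functions and the space $s$ of rapidly
decreasing sequences. Hypertransitive operators exist on $s$ by
\cite{gol2} and on $H(\C)$ by Menet \cite{men1}. Goli\'nski and
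Przestacki \cite{gp} answered the problem in the negative for
$C^\infty(\R)$, and Menet \cite{men2} solved it for all Fr\'echet
spaces with a Schauder basis and without a continuous norm. By
duality, these results also settle the subspace problem for the duals
of the reflexive spaces involved, for instance for the direct sum of
countably many copies of $\ell_2$.

None of the spaces $\dd(\Omega)$, $\dd'(\Omega)$ and $\an(\Omega)$ is
a Fr\'echet space or the dual of one. Moreover, $\an(\Omega)$ has no
Schauder basis, by a theorem of Doma\'nski and Vogt \cite{dv}. To our
knowledge the invariant subspace problem has remained open for all
three. What is known for direct sums in general is the existence of
one dense orbit. This was proved by Bonet, Frerick, Peris and
Wengenroth \cite{fre} for copies of $\ell_1$, and then by Shkarin
\cite{shk}, from whom we quote the following.

\begin{theorem}[Shkarin]\label{known}
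\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{known}.1)}]A countably infinite direct sum of non-zero
separable Fr\'echet spaces has a hypercyclic operator exactly when
infinitely many summands are infinite dimensional.
\item[{\rm(\ref{known}.2)}]If no quotient of a topological vector
space $Z$ is isomorphic to $\phi$, then no operator on $Z\times\phi$
is cyclic with dense range.
\item[{\rm(\ref{known}.3)}]Let $X$ be the inductive limit of separable
Banach spaces $X_n$, with closures $\overline{X}_n$ in $X$. If
$\overline{X}_{n+1}/\overline{X}_n$ is finite dimensional for all
large $n$ and non-zero for infinitely many $n$, then no operator on
$X$ is cyclic with dense range.
\end{itemize}
\end{theorem}

\subsection{Results}

\begin{theorem}\label{main}
Let $\Omega$ be a non-empty open subset of $\R^N$. There are
hypertransitive operators on $\dd(\Omega)$ and on $\dd'(\Omega)$. If
$\Omega$ is connected, there is a hypertransitive operator on
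$\an(\Omega)$.
\end{theorem}

For two classes of inductive limits we obtain a complete answer.

\begin{theorem}\label{char}
Let $X$ be the inductive limit of a sequence $\{X_n\}_{n\in\Z_+}$.
Suppose that either $X_n=Y_0\oplus\dots\oplus Y_n$, where the $Y_j$
are non-zero separable Fr\'echet spaces with continuous norms, or the
$X_n$ are separable Banach spaces none of which is dense in $X$. The
following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{char}.1)}]$X$ has a hypertransitive operator$;$
\item[{\rm(\ref{char}.2)}]$X$ has an operator with no non-trivial
closed invariant subspaces$;$
\item[{\rm(\ref{char}.3)}]$X$ has a hypercyclic operator$;$
\item[{\rm(\ref{char}.4)}]$\overline{X}_{n+1}/\overline{X}_n$ is
infinite dimensional for infinitely many $n$.
\end{itemize}
\end{theorem}

These results come from two general existence theorems, neither of
which requires a basis of $X$.

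\begin{theorem}\label{union}
Let a locally convex space $X$ be the inductive limit of an increasing
sequence $\{X_k\}_{k\in\Z_+}$ of its linear subspaces, and put
$X_{-1}=\{0\}$. Assume that each $X_k$ contains an $\ell_1$-sequence
with dense span, that each $X_k/X_{k-1}$ is infinite dimensional, and
that all $X_k$ are closed with respect to some continuous norm $p$ on
$X$. Then $X$ has a hypertransitive operator.
\end{theorem}

Let $\Lambda$ be the inductive limit of the Banach spaces
$$
\Lambda_k=\Bigl\{y\in\K^\N:\ \|y\|_k=\sum_{\nu=1}^\infty
|y_\nu|\exp(2^{-k}\nu)<\infty\Bigr\},\qquad k\in\Z_+.
$$

\begin{theorem}\label{compl}
Let $X$ be a locally convex space with a continuous norm, an
$\ell_1$-sequence with dense span and a complemented subspace
isomorphic to $\Lambda$. Then $X$ has a hypertransitive operator.
\end{theorem}

Our starting point is the construction in \cite{shk}. There an orbit
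is pushed into higher and higher steps. When it reaches a place where
the operator is still undefined, a rank one term returns it to a
prescribed point. The size of this term does not matter, since each
step sees only finitely many returns. We use the same device to
prescribe polynomials in $T$ instead of points. We also slow down the
ascent, so that later returns do not disturb what earlier ones have
achieved. This gives control of all vectors at once.

Several other ingredients are borrowed. Triangular bases of
polynomials, the splitting of a vector into a head and a tail, and
division modulo a power of the variable come from Read
\cite{read1,read2}. The approximation of polynomials in $T$ by powers
of $T$ is from \cite{read2} and Grivaux and Roginskaya \cite{gr}.
Gradual passage through a scale of norms is used for Fr\'echet spaces
in \cite{gol2,men1,gp,men2}. Read's division leaves small errors in
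arbitrarily high steps, and such errors need not tend to zero in
$\dd(\Omega)$. In the proof of Theorem~\ref{union} we replace it by
exact division modulo several coprime polynomials.

\section{Scales and biorthogonal systems}

A {\it gauge} on $X$ is a function $p:X\to[0,\infty]$ which is a
seminorm on some linear subspace and equals $\infty$ elsewhere. For a
linear functional $f$ we put $p^*(f)=\sup\{|f(x)|:p(x)\leq1\}$. We
agree that $0\cdot\infty=0$.

\begin{definition}
A {\it scale} on a locally convex space $X$ is a pair of decreasing
sequences $\{p_k\}_{k\in\Z_+}$, $\{q_k\}_{k\in\Z_+}$ of gauges with
the following properties.
\begin{itemize}\itemsep=-2pt
\item[(a1)]For each $x\in X$ there is $k$ with $p_k(x)<\infty$.
\item[(a2)]Each $B_k=\{x:q_k(x)<\infty\}$ is a Banach space with the
norm $q_k$, continuously embedded in $X$.
\item[(a3)]A linear map $X\to X$ is continuous if, for each $k$, its
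restriction to $\{x:p_k(x)<\infty\}$ is continuous for the seminorm
$p_k$.
\end{itemize}
\end{definition}

Note that $p_k^*(f)$ increases with $k$.

\begin{definition}
Let $X$ carry a scale. Consider a countable biorthogonal family
$\{(v_s,g_s)\}_{s\in S}$ in $X\times X'$ such that the $v_s$ have
dense span, the $g_s$ separate points, and $p_k^*(g_s)<\infty$ for all
$k$ and $s$.

It is a {\it system of the first kind} if there is a map
$\ell:S\to\Z_+$, taking each value infinitely often, such that
$q_{\ell(s)}(v_s)<\infty$ and $p_k^*(g_s)=0$ for $k<\ell(s)$.

It is a {\it system of the second kind} if $q_0(v_s)<\infty$ for all
$s$, $\N\subseteq S$, and
$$
q_k(v_\nu)=\exp(2^{-k}\nu),\quad p_k^*(g_\nu)=\exp(-2^{-k}\nu)\quad
\text{for $\nu\in\N$, $k\in\Z_+$}.
$$
In this case we put $\ell(s)=0$ for all $s$.
\end{definition}

The next lemma supplies finite blocks of vectors with prescribed
heights $h(j)$.

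\begin{lemma}\label{select}
Fix a system of either kind and $n\in\N$. There are $L\geq2$ and a
non-decreasing surjection
$\lambda:\{1,\dots,L\}\to\{0,\dots,n+1\}$ with the following property.
Given $\epsilon>0$, a finite set $F\subset S$, a finite interval
$J\subset\N$ and a map $h:J\to\{1,\dots,L\}$, there are distinct
$s(j)\in S\setminus F$ and numbers $\gamma_j>0$ such that
$e_j=\gamma_jv_{s(j)}$ and $f_j=\gamma_j^{-1}g_{s(j)}$ satisfy, for
$j,j'\in J$,
\begin{itemize}\itemsep=-2pt
\item[{\rm(b1)}]$q_{\lambda(h(j))}(e_j)\leq\epsilon;$
\item[{\rm(b2)}]$p_k^*(f_j)\leq\epsilon$ if $k<\lambda(h(j));$
\item[{\rm(b3)}]$p_k^*(f_j)\,q_{k+1}(e_{j'})\leq\epsilon$ if $k\leq n$
and either $h(j)=L$, or $j<j'$ and $h(j')\leq h(j)+1$.
\end{itemize}
If $h$ is onto and $h(\min J)=1$, then any given $s_*\in S\setminus F$
with $\ell(s_*)\leq n$ can be included among the $s(j)$. For a system
of the first kind one can take $L=n+2$ and $\lambda(m)=m-1$, and the
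left-hand side of {\rm(b2)} is zero.
\end{lemma}

\begin{proof}
For the first kind, take $L$ and $\lambda$ as stated and choose
distinct $s(j)\notin F$ with $\ell(s(j))=h(j)-1$, including $s_*$ if
required. Then $p_k^*(f_j)=0$ for $k<\lambda(h(j))$. Choose the
$\gamma_j$ in increasing order of the index, so small that (b1) holds
and $p_n^*(f_j)q_{\lambda(h(j'))}(e_{j'})\leq\epsilon$ for $j<j'$. In
(b3), either $k<\lambda(h(j))$ and the product is zero, or $j<j'$ and
$\lambda(h(j'))\leq k+1$. So (b3) holds.

For the second kind, choose $\sigma_1>\dots>\sigma_L$, none of them a
power of $2$, such that
$$
\sigma_1>1,\qquad 2^{-n-1}<\sigma_L<2^{-n},\qquad
\sigma_m-\sigma_{m+1}<2^{-n-1}.
$$
Let $\lambda(m)$ be the least $k\in\Z_+$ with $2^{-k}<\sigma_m$. Then
$\lambda$ is non-decreasing and takes all the values $0,\dots,n+1$.
Put $s(j)=\nu+j$ and $\gamma_j=\exp(-\sigma_{h(j)}(\nu+j))$. As
$\nu\to\infty$,
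$$
\log q_k(e_j)=(2^{-k}-\sigma_{h(j)})\nu+O(1),\qquad
\log p_k^*(f_j)=(\sigma_{h(j)}-2^{-k})\nu+O(1).
$$
Thus the left-hand sides of (b1) and (b2) tend to zero. In both cases
of (b3) we have $\sigma_{h(j)}-\sigma_{h(j')}<2^{-n-1}\leq
2^{-k}-2^{-k-1}$, so that product tends to zero too. Any large $\nu$
will do.

To include $s_*$, let $j_0=\min J$, put $s(j_0)=s_*$, and fix
$\gamma_{j_0}$ with $q_0(e_{j_0})\leq\epsilon$ before choosing $\nu$.
Only the instances of (b3) involving $j_0$ need checking. If $j=j_0$,
then $h(j')\leq2$, so $\lambda(h(j'))\leq1$ and $q_1(e_{j'})\to0$. If
$j'=j_0$, then $h(j)=L$ and $p_n^*(f_j)\to0$. In each case the other
factor is finite and independent of $\nu$.
\end{proof}

We obtain systems from a graded form of the classical Markushevich
construction.

\begin{lemma}\label{mark}
Let a normed space $X$ be the union of an increasing sequence of
closed subspaces $X_k$, $k\in\Z_+$, and put $X_{-1}=\{0\}$. Let $V$ be
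a subspace of at most countable dimension such that $V\cap X_k$ is
dense in $X_k$ for each $k$. Then there are an algebraic basis
$\{v_s\}$ of $V$ and biorthogonal functionals $g_s\in X'$ which
separate the points of $X$ and satisfy $g_s|_{X_k}=0$ whenever
$v_s\notin X_k$.
\end{lemma}

\begin{proof}
Take a sequence $\{y_n\}$ spanning $V$. Since $X$ is separable, some
sequence $\{\psi_n\}$ in $X'$ separates points. We treat
$y_1,\psi_1,y_2,\psi_2,\dots$ in turn. Suppose that finitely many
pairs $(v_s,g_s)$ with the required biorthogonality and vanishing have
been chosen. The projection $Px=x-\sum g_s(x)v_s$ then preserves $V$
and each $X_k$.

If $Py_n\neq0$, let $k$ be least with $Py_n\in X_k$. Choose $g\in X'$
vanishing on $X_{k-1}$ with $g(Py_n)=1$, and adjoin the pair
$(Py_n,g\circ P)$. If $\psi_n\circ P\neq0$, let $k$ be least such that
$\psi_n\circ P$ does not vanish on $X_k$. Choose $y\in V\cap X_k$ with
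$\psi_n(Py)=1$, and adjoin $(Py,\psi_n\circ P)$. Both operations
preserve biorthogonality and the vanishing condition. In the end each
$y_n$ is in the span of the $v_s$ and each $\psi_n$ is in the span of
the $g_s$.
\end{proof}

\section{The main construction}

Let $\pp=\K[t]$. We write $\pp_m$ for the polynomials of degree less
than $m$, and $\pp^0$ for those vanishing at $0$. The sum of the
moduli of the coefficients of $Q\in\pp$ is $\|Q\|$. Finally, $\qq$ is
the countable set of polynomials whose coefficients have rational real
and imaginary parts.

\begin{proposition}\label{constr}
Let $X$ carry a scale and a system of either kind. Then there is an
operator $T$ on $X$ such that
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{constr}.1)}]$\{Q(T)x:Q\in\pp^0\}$ is dense in $X$ for
each $x\neq0;$
\item[{\rm(\ref{constr}.2)}]for each $b\in\qq\cap\pp^0$ there is a
sequence $\{m_i\}$ in $\N$ such that, for every $k$,
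$q_{k+1}(T^{m_i}x-b(T)x)\to0$ uniformly on $\{x:p_k(x)\leq1\}$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{hyper}
This operator $T$ is hypertransitive. If in addition $X$ is
semi-reflexive and each bounded subset of $X$ is $p_k$-bounded for
some $k$, then the dual operator $T'$ is hypertransitive on the strong
dual of $X$.
\end{corollary}

\begin{proof}
By (a1), (a2) and (\ref{constr}.2), the closure of the orbit of $x$
contains $b(T)x$ for all $b\in\qq\cap\pp^0$, and hence for all
$b\in\pp^0$. By (\ref{constr}.1), it equals $X$ if $x\neq0$.

Now let $\psi\in X'$ be non-zero. Since $\psi$ is bounded on the unit
ball of each $B_k$, (\ref{constr}.2) shows that
$\psi\circ T^{m_i}\to\psi\circ b(T)$ uniformly on bounded sets. So the
strong closure of the orbit of $\psi$ contains the subspace
$\{b(T')\psi:b\in\pp^0\}$. By (\ref{constr}.1), no non-zero $x\in X$
annihilates this subspace. By semi-reflexivity, it is strongly dense.
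\end{proof}

\subsection{The inductive choices}

Fix a sequence of pairs $(k_n,b_n)$, $n\in\N$, in which each element
of $(\Z_+\cup\{-1\})\times\qq$ occurs infinitely often, with $k_n<n$
and $b_n\in\pp_n$. Fix also an enumeration of $S$. We shall construct
integers $1=d_0<d_1<\dots$, monic polynomials $w_j$ of degree $j$,
pairs $(e_j,f_j)$, and positive numbers $\eta_n$. Start with $w_0=1$,
$\eta_1=1$ and any pair $(e_0,f_0)$ from the system.

At stage $n$, the objects $d=d_{n-1}\geq n$, $\eta_n$, and
$w_j,e_j,f_j$ for $j<d$ are given. Take $L$ and $\lambda$ from
Lemma~\ref{select} and put $c=c_n=(L+1)d$. Define $R\in\N$, monic
polynomials $U_r$ of degree $rc$, and integers $o_r$, for
$0\leq r\leq R$, by one of three rules. In all cases $U_0=1$.
\begin{itemize}\itemsep=-2pt
\item[(I)]If $k_n=-1$, then $R=L$, $U_r=(t^c-b_n)^r$ and $o_r=r$.
\item[(II)]If $k_n\geq0$ and the system is of the first kind, then
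$R=d$, $U_r=(t-r)^{rc}$ and $o_r=k_n+2$.
\item[(III)]If $k_n\geq0$ and the system is of the second kind, then
$R=1$, $U_1=t^c-b_n$, $o_0=0$, and $o_1$ is chosen with
$\lambda(o_1)=k_n+1$.
\end{itemize}
Put $d_n=(R+1)c$ and $J_n=\{d,\dots,d_n-1\}$. For $j=rc+i\in J_n$ with
$0\leq i<c$, set
$$
w_j=t^iU_r,\qquad h(j)=\min\{L,\ o_r+\lfloor i/d\rfloor\}.
$$
Thus $J_n$ is divided into rows. Along each row the height rises
slowly to $L$, and the return takes place at the end of the row.

Choose $\epsilon_n\in(0,\eta_n]$. Apply Lemma~\ref{select} with
$\epsilon=\epsilon_n$, $J=J_n$ and $F$ the set of indices used so far.
This gives $e_j$ and $f_j$ for $j\in J_n$. Under rule (I), $h$ is onto
and $h(d)=1$, and we include the first unused $s_*$ with
$\ell(s_*)\leq n$. Finally choose $M_n\geq2$ and put
$\eta_{n+1}=\eta_n/M_n$. The choices of $\epsilon_n$ and $M_n$ are
specified in Lemma~\ref{estim}.

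Rule (I) is used infinitely often, so every index in $S$ is used
exactly once. Hence the $e_j$ have dense span and the $f_j$ separate
points. {\it From now on we identify $\pp$ with this dense subspace of
$X$ by the linear map $w_j\mapsto e_j$.} On $\pp$, the $f_j$ are then
the coordinate functionals of the basis $\{w_j\}$. The {\it head} of
$x\in X$ at stage $n$ is the polynomial
$$
A_n(x)=\sum_{j<d_n}f_j(x)w_j\in\pp_{d_n}.
$$
For a system of the second kind, $o_0=0$ at every stage. So by (b1) at
stage $n+1$, whatever choices are made later,
\begin{equation}\label{over}
w_j=t^j\quad\text{and}\quad q_0(t^j)\leq\eta_{n+1}\leq1\quad
\text{for $d_n\leq j<2d_n$}.
\end{equation}

\begin{lemma}\label{estim}
The numbers $\epsilon_n$ and $M_n$ can be chosen so that the following
hold for each $n\in\N$.
\begin{itemize}\itemsep=0pt
\item[{\rm(c1)}]$\sum_{j\in J_n}p_k^*(f_j)\,q_{k+1}(t^aw_j)\leq\eta_n$
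for $k\leq n$ and $1\leq a\leq d_{n-1}$.
\item[{\rm(c2)}]If $k_n=-1$, then
$\sum_{j<d_n}p_k^*(f_j)\,q_{k+1}((t^{c_n}-b_n)w_j)\leq\eta_n$ for
$k\leq n$.
\item[{\rm(c3)}]Let $k=k_n\geq0$, $p_k(x)\leq n$, and
$|f_j(x)|\geq2/n$ for some $j<d_{n-1}$. Then there is $Q\in\pp^0$ with
$\deg Q\leq d_n$, $\|Q\|\leq M_n$ and
$q_{k+1}(QA_n(x)-b_n)\leq3\eta_n$.
\end{itemize}
\end{lemma}

\begin{proof}
We keep the notation of stage $n$. Call a quantity {\it known} if it
is determined before $\epsilon_n$ is chosen. In particular, $w_j$ for
$j<d_n$ and $e_j,f_j$ for $j<d$ are known. We first show that for each
known $Q\in\pp_{2d_n}$ there is a known constant $C$ such that
\begin{equation}\label{top}
p_k^*(f_j)\,q_{k+1}(Q)\leq C\epsilon_n\quad\text{if $k\leq n$,
$j\in J_n$ and $h(j)=L$}.
\end{equation}
For the first kind, $p_k^*(f_j)=0$. For the second kind, expand $Q$ in
the basis consisting of $w_{j'}$, $j'<d_n$, and $t^{j'}$,
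$d_n\leq j'<2d_n$. The coefficients are known. The terms with
$j'\in J_n$ are estimated by (b3). For the other terms use
$p_k^*(f_j)\leq\epsilon_n$, together with (\ref{over}) or with the
known finite numbers $q_0(e_{j'})$, $j'<d$. This proves (\ref{top}).

{\bf Condition (c1).} Let $j=rc+i\in J_n$ and $1\leq a\leq d$. If
$i+a<c$, then $t^aw_j=w_{j+a}$ and $h(j+a)\leq h(j)+1$, so (b3)
applies. Otherwise $i\geq Ld$, so $h(j)=L$ and (\ref{top}) applies.
The sum in (c1) is therefore at most a known multiple of
$\epsilon_n$, and (c1) holds for small $\epsilon_n$.

{\bf Condition (c2).} Put $u=t^c-b_n$. If $j\in J_n$ lies in a row
with $r<L$, then $uw_j=w_{j+c}$ and $h(j+c)\leq h(j)+1$, so (b3)
applies. If $r=L$, then $h(j)=L$ and (\ref{top}) applies. If $j<d$,
then $uw_j$ is a known combination of the polynomials $t^iu=w_{c+i}$
with $i<d$. These have height $1$, so $q_0(w_{c+i})\leq\epsilon_n$,
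while $p_n^*(f_j)$ is known and finite. Hence (c2) holds for small
$\epsilon_n$. Under rule (I) we take $M_n=2$.

{\bf Condition (c3) under rule (II).} Consider the known compact set
$$
K=\Bigl\{A\in\pp_d:\ |f_j(A)|\leq np_n^*(f_j)\ \text{for $j<d$},\quad
\max_{j<d}|f_j(A)|\geq1/n\Bigr\}.
$$
Each $A\in K$ is non-zero, so $A(r)\neq0$ for some
$r\in\{1,\dots,d\}$. Whenever $A\in\pp_d$ and $A(r)\neq0$, the
polynomials $tA$ and $U_r$ are coprime. The linear map
$$
\pp_{rc}\times\pp_d\to\pp_{rc+d},\qquad (Q_1,G)\mapsto tQ_1A-GU_r,
$$
is then injective, and hence bijective. Its inverse depends
continuously on $A$. By compactness there is a known $M_n\geq2$ such
that for each $A\in K$ we can find $r\in\{1,\dots,d\}$, $Q\in\pp^0$
and $G\in\pp_d$ with
$$
QA=b_n+GU_r,\qquad \deg Q\leq rc<d_n,\qquad \|Q\|,\|G\|\leq M_n.
$$
Require $\epsilon_n\leq\eta_n/M_n$. For $i<d$ the polynomial
$t^iU_r=w_{rc+i}$ has height $k+2$. So (b1) gives
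$q_{k+1}(GU_r)\leq M_n\epsilon_n\leq\eta_n$.

Now let $x$ be as in (c3). All heights in $J_n$ are at least $k+2$, so
$p_k^*(f_j)=0$ and $f_j(x)=0$ for $j\in J_n$. Therefore
$A_n(x)=A_{n-1}(x)\in K$, and (c3) follows.

{\bf Condition (c3) under rule (III).} Let $\tau_m:\pp\to\pp_m$ delete
the monomials of degree at least $m$. The numbers
$f_j(\tau_cw_{j'})$ with $j<d$ and $j'<d_n$ are known. Require
\begin{equation}\label{small}
n\epsilon_n\sum_{c\leq j'<d_n}|f_j(\tau_cw_{j'})|\leq1/n\quad
\text{for all $j<d$}.
\end{equation}
After the pairs $(e_j,f_j)$, $j\in J_n$, have been selected, consider
the compact set
$$
K=\Bigl\{A\in\pp_{d_n}:\ |f_j(A)|\leq np_n^*(f_j)\ \text{for
$j<d_n$},\quad \max_{j<d}|f_j(\tau_cA)|\geq1/n\Bigr\}.
$$
Let $x$ be as in (c3). For $c\leq j'<d_n$ we have $h(j')\geq o_1$, so
$|f_{j'}(x)|\leq n\epsilon_n$ by (b2). By (\ref{small}),
$|f_j(\tau_cA_n(x))-f_j(x)|\leq1/n$ for $j<d$. Hence $A_n(x)\in K$.

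Each $A\in K$ can be written as $t^mA_1$ with $m<c$ and
$A_1(0)\neq0$. Multiplying $t^{c-m}$ by the inverse of $A_1$ modulo
$t^{d_n-c}$, we get $Q\in\pp^0\cap\pp_{d_n}$ with
$\tau_{d_n}(QA)=t^c$. The gauge $q_0$ is a norm on $\pp_{d_n}$, and
this norm is already determined. By compactness there is a finite set
$\Pi\subset\pp^0\cap\pp_{d_n}$ such that for each $A\in K$ some
$Q\in\Pi$ satisfies
$$
q_0(\tau_{d_n}(QA)-t^c)\leq\eta_n.
$$
Choose $M_n\geq2$ bounding $\|Q\|$ and $\|QA\|$ for all $Q\in\Pi$ and
$A\in K$. Since $\deg QA<2d_n$, (\ref{over}) gives
$$
q_0(QA-\tau_{d_n}(QA))\leq M_n\eta_{n+1}=\eta_n.
$$
Finally, $t^c-b_n=w_c$ has height $o_1$, so
$q_{k+1}(t^c-b_n)\leq\eta_n$ by (b1). Adding the last three estimates
proves (c3).
\end{proof}

\subsection{Proof of Proposition~\ref{constr}}

Let $n\in\N$, $k\leq n$, and $Q\in\pp^0$ with $\deg Q\leq d_n$. Apply
(c1) at all stages $m>n$. Since $\eta_{m+1}\leq\eta_m/2$, we get
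\begin{equation}\label{tail}
\sum_{j\geq d_n}p_k^*(f_j)\,q_{k+1}(Qw_j)\leq2\|Q\|\eta_{n+1}.
\end{equation}
Define
$$
Tx=\sum_{j=0}^\infty f_j(x)\,tw_j.
$$
By (\ref{tail}) with $Q=t$, on $\{x:p_k(x)<\infty\}$ this is the sum
of a $p_k$-continuous map of finite rank and a $p_k$-bounded map into
$B_{k+1}$. By (a1)--(a3), $T$ is an operator on $X$. On $\pp$ it acts
as multiplication by $t$.

For $Q=tQ_1\in\pp^0$, apply the continuous operator $Q_1(T)$ to the
series for $Tx$. This gives $Q(T)x=\sum f_j(x)Qw_j$. Thus (\ref{tail})
yields
\begin{equation}\label{head}
q_{k+1}(Q(T)x-QA_n(x))\leq2\|Q\|\eta_{n+1}p_k(x)
\end{equation}
whenever $Q\in\pp^0$, $\deg Q\leq d_n$, $k\leq n$ and $p_k(x)<\infty$.

Let $b\in\qq\cap\pp^0$, and let $n$ run over the stages with
$(k_n,b_n)=(-1,b)$. By (c2) and (\ref{head}) with $Q=t^{c_n}-b$,
$$
q_{k+1}(T^{c_n}x-b(T)x)\leq(3+2\|b\|)\,\eta_n\,p_k(x)\quad
\text{for $n\geq k$}.
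$$
Since $\eta_n\to0$, this proves (\ref{constr}.2).

Now let $x\neq0$ and $b\in\qq$. Fix $k$ with $p_k(x)<\infty$, and let
$n$ run over the stages with $(k_n,b_n)=(k,b)$. Some $f_j(x)$ is
non-zero, so $x$ satisfies the hypotheses of (c3) for all large such
$n$. Let $Q_n\in\pp^0$ be the polynomial given by (c3). By
(\ref{head}),
$$
q_{k+1}(Q_n(T)x-b)\leq3\eta_n+2M_n\eta_{n+1}p_k(x)
=(3+2p_k(x))\eta_n\to0.
$$
So the closure of $\{Q(T)x:Q\in\pp^0\}$ contains $\qq$, which is dense
in $X$. This proves (\ref{constr}.1). \qed

\section{Operators on inductive limits}

\subsection{Proof of Theorem~\ref{union}}

Let $p_k=p$ on $X_k$ and $p_k=\infty$ elsewhere. For each $k$ take an
$\ell_1$-sequence $\xi_k$ with dense span in $X_k$. The sequences
$\xi_0,\dots,\xi_k$ can be merged into one $\ell_1$-sequence. Let
$q_k$ be the Minkowski functional of its closed balanced convex hull.
These gauges form a scale; (a3) holds because $p$ is continuous and
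$X$ is the inductive limit of the $X_k$.

Let $W_k$ be a maximal set of terms of $\xi_k$ which is linearly
independent modulo $X_{k-1}$. It is infinite, since $X_{k-1}$ is
closed and has infinite codimension in $X_k$. Let $V$ be the span of
all the $W_k$. Then $V\cap X_k$ is the span of
$W_0\cup\dots\cup W_k$. It lies in $B_k$, and by induction on $k$ it
is dense in $X_k$.

Apply Lemma~\ref{mark} to the normed space $(X,p)$, and let $\ell(s)$
be the least $k$ with $v_s\in X_k$. Then $v_s\in B_{\ell(s)}$, and
$g_s$ is $p$-continuous and vanishes on $X_{\ell(s)-1}$. It follows
that $V\cap X_k$ is spanned by the $v_s$ with $\ell(s)\leq k$. As each
$W_k$ is infinite, $\ell$ takes each value infinitely often. We have a
system of the first kind, and Corollary~\ref{hyper} applies. \qed

\subsection{Proof of Theorem~\ref{char}}

Clearly (\ref{char}.1) implies (\ref{char}.2) and (\ref{char}.3). An
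operator as in either of the latter is cyclic and has dense range.
Suppose that (\ref{char}.4) fails. In the case of a direct sum, $X$ is
isomorphic to $Z\times\phi$ with $Z$ a Fr\'echet space, and all
quotients of $Z$ are metrizable. So (\ref{known}.2) excludes such an
operator. In the case of Banach steps,
$\overline{X}_{n+1}\neq\overline{X}_n$ for infinitely many $n$,
because no step is dense. So (\ref{known}.3) excludes it.

Assume now (\ref{char}.4). Choose $n_0<n_1<\dots$ so that, with
$Z_k=\overline{X}_{n_k}$ and $Z_{-1}=\{0\}$, each $Z_k/Z_{k-1}$ is
infinite dimensional. Then $X$ is the inductive limit of its subspaces
$Z_k$, and each of them contains an $\ell_1$-sequence with dense span.
By Theorem~\ref{union}, it suffices to find a continuous norm for
which all $Z_k$ are closed. For a direct sum, add the continuous norms
of the coordinates.

In the case of Banach steps, $X$ is a countable union of continuous
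images of separable metric spaces, so each subspace of $X$ is
Lindel\"of. The set $X\setminus Z_k$ is covered by the open sets
$\{\psi\neq0\}$, where $\psi\in X'$ vanishes on $Z_k$. Hence there is
a sequence $\{\psi_m\}$ in $X'$ such that each $Z_k$, $k\geq-1$, is an
intersection of some of the kernels of the $\psi_m$. After rescaling,
$\psi_m$ has norm at most $1$ on the Banach spaces $X_0,\dots,X_m$.
Then $p=\sup_m|\psi_m|$ is bounded on the unit ball of every $X_n$,
and is the required norm. \qed

\section{Operators on $\Lambda\times Z$}

\subsection{Proof of Theorem~\ref{compl}}

Write $X=\Lambda\times Z$. The space $Z$ has a continuous norm $p$.
Projecting the given $\ell_1$-sequence, we get an $\ell_1$-sequence
with dense span $V$ in $Z$. Let $q$ be the Minkowski functional of its
closed balanced convex hull. The gauges
$$
p_k(y,z)=\|y\|_k+p(z),\qquad q_k(y,z)=\|y\|_k+q(z)
$$
form a scale. For (a3), note that a linear map on $X$ is continuous
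once its restrictions to $Z$ and to all $\Lambda_k$ are.

Apply Lemma~\ref{mark} to $(Z,p)$ and $V$, with all the subspaces
$X_k$ equal to $Z$. Add to the resulting family the unit vectors and
coordinate functionals of $\Lambda$, indexed by $\N$. This gives a
system of the second kind, and Corollary~\ref{hyper} applies. \qed

\subsection{Proof of Theorem~\ref{main}}

We claim no novelty for the following lemma. Its proof uses the
cut-off functions of Ehrenpreis, see \cite[Chapter~1]{hor}.

\begin{lemma}\label{anal}
$\an(\Omega)$ has a complemented subspace isomorphic to $\Lambda$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $\Omega$ contains the segment
$[-8,8]\times\{0\}$. The formula
$(\iota y)(x)=\sum_\nu y_\nu\cos\nu x_1$ maps $\Lambda_k$ boundedly to
the bounded holomorphic functions on
$\{z\in\C^N:|{\rm Im}\,z_1|<2^{-k}\}$. So
$\iota:\Lambda\to\an(\Omega)$ is continuous. It suffices to find a
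continuous left inverse.

Let $\chi_\nu$ be the convolution of the indicator function of
$[-\pi,\pi]$ with $\nu$ copies of the uniform probability density on
$[-4/\nu,4/\nu]$. Its support lies in $[-8,8]$. The derivative of this
density is a measure of total variation $\nu/4$. Therefore
$\|\chi_\nu^{(a)}\|_{L_1}\leq2\pi(\nu/4)^a$ for $0\leq a\leq\nu$. Put
$$
(Pf)_\nu=\frac1\pi\int_{-8}^8f(x,0,\dots,0)\,\chi_\nu(x)\cos\nu x\,dx.
$$
Since $\chi_\nu$ is an average of translates of the indicator function
of $[-\pi,\pi]$, we have $\int g\chi_\nu=\int_{-\pi}^\pi g$ for every
continuous $2\pi$-periodic $g$. Hence $P\iota y=y$.

Suppose that $f(\cdot,0,\dots,0)$ extends holomorphically, with bound
$C$, to the complex $r$-neighborhood of $[-8,8]$, where $0<r\leq1$.
Integrate by parts $m=\lfloor r\nu/4\rfloor$ times. The Leibniz
formula and the Cauchy estimates give
$$
|(Pf)_\nu|\leq2C\nu^{-m}(\nu/4+m/r)^m\leq2C\,2^{-m}\leq
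4C\,2^{-r\nu/4}.
$$
So for each $r$ there is $k$ such that $\|Pf\|_k$ is at most a
constant multiple of $C$. Thus $P$ is the restriction map to the space
of germs on $[-8,8]$ followed by a continuous map to $\Lambda$. Hence
$P$ is continuous.
\end{proof}

We can now prove Theorem~\ref{main}. Exhaust $\Omega$ by compact sets
$K_k$ with non-empty interiors, each contained in the interior of the
next. Let $X_k$ be the separable Fr\'echet space of test functions
supported in $K_k$. Each $X_k/X_{k-1}$ is infinite dimensional, and
each $X_k$ is closed in $\dd(\Omega)$ for the supremum norm. By
Theorem~\ref{union}, $\dd(\Omega)$ has a hypertransitive operator.

The space $\dd(\Omega)$ is reflexive, and each of its bounded sets is
bounded in some $X_k$. So the second part of Corollary~\ref{hyper}
applies to the scale from the proof of Theorem~\ref{union}. It gives a
hypertransitive operator on $\dd'(\Omega)$.

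Let $\Omega$ be connected. The supremum over a closed ball in $\Omega$
is a continuous norm on $\an(\Omega)$. Compact subsets of $\R^N$ are
polynomially convex, so the Oka--Weil theorem shows that polynomials
are dense in $\an(\Omega)$. The monomials $x^\beta/\beta!$,
$\beta\in\Z_+^N$, form an $\ell_1$-sequence in the space of entire
functions, and therefore in $\an(\Omega)$. By Lemma~\ref{anal} and
Theorem~\ref{compl}, $\an(\Omega)$ has a hypertransitive
operator. \qed

\section{Remarks on continuous norms}

The continuous norms in Theorem~\ref{char} cannot be omitted. By
(\ref{known}.1), the direct sum of $\omega$ and countably many copies
of $\ell_2$ has a hypercyclic operator. The next proposition shows
that all operators on this space have non-trivial closed invariant
subspaces. For Fr\'echet spaces $Y$ it is due to Menet \cite{men1}.

\begin{proposition}
Let $Y$ be a locally convex space with a continuous norm. Then each
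operator $T$ on $Y\times\omega$ has a non-trivial closed invariant
subspace.
\end{proposition}

\begin{proof}
Equip the duals with their Mackey topologies. The dual of
$Y\times\omega$ is then $Y'\times\phi$, and $T'$ is continuous on it.
If $Y'$ had a quotient isomorphic to $\phi$, the adjoint of the
quotient map would be a weakly continuous injection $\omega\to Y$.
This injection would be continuous, as $\omega$ is metrizable, and
would give a continuous norm on $\omega$. No such norm exists. By
(\ref{known}.2), $T'$ is not cyclic with dense range, so it has a
non-trivial closed invariant subspace. The annihilator of this
subspace is the required one.
\end{proof}

Our results leave the following two cases open.

\begin{question}
Which countable direct sums of separable Fr\'echet spaces without
continuous norms have hypertransitive operators?
\end{question}

\begin{question}
Does $\an(\Omega)$ have a hypertransitive operator when $\Omega$ has
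infinitely many components?
\end{question}

\end{document}
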